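\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Extrapolation of Morava-Euler Characteristics\\ via Necklace Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yanovski's theorem that the Morava-Euler characteristics of a $\pi$-finite $p$-space are $\ell$-adically continuous in the height, for $\ell\mid p-1$, and extrapolate at height $-1$ to the Baez-Dolan homotopy cardinality. For odd $p$, this yields Yanovski's common extension of the Euler characteristic and the homotopy cardinality. Both the continuity and the value at $-1$ follow from a single congruence, which we prove by rotating the coordinates of a torus. The only homotopy theory needed for the congruence is the long exact sequence of the free loop fibration.
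\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection{Counting spaces}

There are two familiar ways to count the points of a homotopy type. One can assemble it from cells, and let the cells of each dimension correct the previous count by \textit{subtraction}. For a finite complex the result is the Euler characteristic, which obeys inclusion-exclusion for homotopy pushouts:
\[
    \chi(X\cup^h_Z Y)=\chi(X)+\chi(Y)-\chi(Z).
\]
One can also take it apart into homotopy groups, and let each group correct the previous count by \textit{division}. This calls for a different finiteness condition.

\begin{defn}[Baez-Dolan \cite{BD01}]
A space $X$ is \textit{$d$-finite} if it has finitely many components, and their homotopy groups are finite and vanish above degree $d$. It is \textit{$\pi$-finite} if it is $d$-finite for some $d$. In this case its \textit{homotopy cardinality} is
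\[
    |X|=\sum_{x\in\pi_0(X)}\ \prod_{i\ge1}|\pi_i(X,x)|^{(-1)^i}.
\]
\end{defn}

Baez \cite{Bae03} asked what the two counts have to do with each other.

\subsubsection{Generalized homotopy cardinality}

Yanovski \cite{Yan23} showed that, one odd prime at a time, they are restrictions of the same invariant. A \textit{$p$-space} is a space whose homotopy groups are $p$-groups. The \textit{$p$-small} spaces form the smallest class of homotopy types that contains the $\pi$-finite $p$-spaces, including the empty one, and is closed under homotopy pushouts. In particular, finite complexes are $p$-small.

\begin{thmx}[Yanovski]\label{thm:A}
Let $p$ be an odd prime. There is exactly one way to assign a rational number $|X|$ to each $p$-small homotopy type $X$ so that
\begin{enumerate}
    \item $|X|$ is the homotopy cardinality when $X$ is a connected $\pi$-finite $p$-space;
    \item $|X\cup_Z^hY|=|X|+|Y|-|Z|$ for all maps $X\leftarrow Z\to Y$ of $p$-small spaces;
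    \item $|X\times Y|=|X|\cdot|Y|$ for all $p$-small $X$ and $Y$.
\end{enumerate}
\end{thmx}

\subsubsection{Morava-Euler characteristics}

The source of additivity in Theorem~\ref{thm:A} is Morava $K$-theory at the prime $p$. When $K(n)^*(X)$ has finite dimension over the graded field $K(n)^*$, we write $\chi_n(X)$ for the dimension of its even part minus that of its odd part. Here $K(0)$ is rational cohomology. As in \cite{Yan23}, we use the following result only to translate these numbers into counts of maps out of the torus $\TT^n=(S^1)^n$.

\begin{thm}[Lurie {\cite[Corollary 4.8.6]{Lur19}}; see also \cite{RW80,BCSY24}]\label{thm:Lurie}
Let $X$ be a $\pi$-finite $p$-space and $n\ge0$. Then $K(n)^*(X)$ is finite dimensional, and $\chi_n(X)$ equals the number $\lambda_X(n):=|[\TT^n,X]|$ of free homotopy classes of maps $\TT^n\to X$.
\end{thm}

Theorem~\ref{thm:A} is then a formal consequence of the main technical result of \cite{Yan23}.

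\begin{thmx}[Yanovski]\label{thm:B}
Let $X$ be a $\pi$-finite $p$-space and let $\ell$ be any prime dividing $p-1$. Then $\lambda_X$ has a unique continuous extension $\hat\lambda_X\colon\ZZ_\ell\to\QQ_\ell$, and $\hat\lambda_X(-1)=|X|$.
\end{thmx}

\subsubsection{Periodicity}

The purpose of this note is to prove these two theorems by a simpler route. Write $L^mX=\Map(\TT^m,X)$ for the $m$-fold free loop space. Homotopy cardinalities of $\pi$-finite $p$-spaces lie in $\ZZ[1/p]$, and all our congruences are taken in this ring.

\begin{thmx}\label{thm:C}
Let $\ell$ be a prime dividing $p-1$, let $d,k\ge1$, and let $m$ be a power of $\ell$ with $m\ge kd^2\ell^k$. Every $d$-finite $p$-space $X$ satisfies
\[
    |L^mX|\equiv|X| \pmod{\ell^k}.
\]
\end{thmx}

Since $m$ does not depend on $X$, we may replace $X$ by $L^nX$. Thus the sequence $|L^nX|$ has period $m$ modulo $\ell^k$. This sequence reads
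\[
    |X|,\ \lambda_X(0),\ \lambda_X(1),\ \lambda_X(2),\ \dots,
\]
so both assertions of Theorem~\ref{thm:B} follow at once.

The idea behind Theorem~\ref{thm:C} is already visible for $X=K(\FF_p,2)$. An element of $[\TT^m,X]=\bigwedge^2\FF_p^m$ is a graph on the vertex set $\ZZ/m$ with a non-zero coefficient on each edge. If a graph has $k$ disjoint edges, the number of ways to choose its coefficients is a multiple of $(p-1)^k$. If a non-empty graph does not have $k$ disjoint edges, few rotations can preserve it, so the number of its distinct rotations is a multiple of $\ell^k$. Modulo $\ell^k$, only the empty graph is left. For general $X$ we argue in the same way, taking as edges the minimal sets of coordinates on which a map is not null-homotopic.

\subsubsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:B} that we know is the one in \cite{Yan23}. It identifies the Mahler coefficients of $\lambda_X$ with numbers of ``new'' maps $\TT^n\to X$, and bounds the stabilizers of such maps in $(\ZZ/\ell)^n$ by means of homotopy fixed points, an induction on the Postnikov tower, and a rank estimate for linear systems. A second argument, based on a convolution identity for binomial transforms, then finds the value at $-1$. Our proof of Theorem~\ref{thm:B} uses none of these steps, nor Mahler's theorem. We do take from \cite{Yan23} the reduction of Theorem~\ref{thm:A} to Theorem~\ref{thm:B}, the sequence $|L^nX|$, the two computations in Corollary~\ref{cor:loops}, and the idea of letting roots of unity act on the coordinates of a torus. All of these are proved again below.

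The other ingredients have classical origins. The rotation argument is modeled on the necklace proof of Fermat's little theorem \cite{Gol56}. Lemma~\ref{lem:loops} is standard (compare \cite{Han74}), the kernel computation in Lemma~\ref{lem:face} is a form of Fox's description of torus homotopy groups \cite{Fox48}, and Lemma~\ref{lem:power} rests on a well-known property of conjugacy classes in $p$-groups.

For classifying spaces of finite $p$-groups, Theorem~\ref{thm:B} can be read off from a formula of Hopkins, Kuhn and Ravenel \cite[Theorem B]{HKR00}. Berman \cite{Ber18} proposed another approach to Theorem~\ref{thm:A}, through the Sullivan conjecture. It does not address Theorem~\ref{thm:B}, and according to \cite{Yan23} it appears to contain a mistake.

\subsubsection{Outline}

Section~\ref{sec:proof} contains complete proofs of Theorems~\ref{thm:C}, \ref{thm:B} and \ref{thm:A}, in this order. Section~\ref{sec:Mahler} is a complement that is not needed for them. It shows that the same lemmas also give, in slightly sharper form, the estimates for Mahler coefficients obtained along the way in \cite{Yan23}.

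\section{Iterated Free Loop Spaces}\label{sec:proof}

From now on $p$ is an odd prime, $\ell$ is a prime dividing $p-1$, and $d\ge1$. A map is \textit{null} if it is homotopic to a constant map. For a finite set $S$ we put $\TT^S=(S^1)^S$ and $L^SX=\Map(\TT^S,X)$, so that $[\TT^S,X]=\pi_0(L^SX)$. For $U\subseteq S$, we regard $\TT^U$ as the subtorus of $\TT^S$ on which all other coordinates equal $1$, and write $f|_U$ for the restriction of $f\colon\TT^S\to X$ to it.

\subsubsection{Free loops}

We begin by recording what the evaluation fibration $\Omega Y\to LY\to Y$ says about homotopy groups. At a constant loop, the section given by constant loops yields short exact sequences
\begin{equation}\label{eq:split}
    0\longrightarrow\pi_{i+1}(Y)\longrightarrow\pi_i(LY)\longrightarrow\pi_i(Y)\longrightarrow1\qquad(i\ge1),
\end{equation}
natural in the pointed space $Y$. When $Y$ is connected, the components of $LY$ correspond to the conjugacy classes in $\pi_1(Y)$. Let $L_gY$ be the component of $g\in\pi_1(Y)$, and let $\pi_i(Y)^g$ be the subgroup of $\pi_i(Y)$ fixed by $g$. For $i=1$ this is the centralizer of $g$.

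\begin{lem}\label{lem:loops}
For a connected $\pi$-finite space $Y$ and $i\ge1$, we have
\[
    |\pi_i(L_gY)|=|\pi_i(Y)^g|\cdot|\pi_{i+1}(Y)^g|.
\]
\end{lem}

\begin{proof}
A lift of $x\in\pi_i(Y)$ to $\pi_i(LY,g)$ is a homotopy from $x$ to itself along which the base point traces $g$. Hence $\pi_i(LY,g)\to\pi_i(Y)$ has image $\pi_i(Y)^g$. Its kernel is the cokernel of the connecting map $\pi_{i+1}(Y)\to\pi_i(\Omega Y,g)$. This is a map between groups of the same finite order, so its cokernel has the same order as its kernel. By exactness and the first step, that kernel is $\pi_{i+1}(Y)^g$.
\end{proof}

\begin{cor}\label{cor:loops}
If $X$ is a $d$-finite $p$-space, then so is $L^mX$ for all $m\ge0$. Moreover:
\begin{enumerate}
    \item $|LX|=|\pi_0(X)|$.
    \item At the constant map with value $x\in X$, we have for all $i\ge1$
    \[
        |\pi_i(L^mX,x)|=\prod_{j=0}^{d-1}|\pi_{i+j}(X,x)|^{\binom mj}.
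    \]
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows from the lemma by induction on $m$. For (1) we may assume that $X$ is connected. The product defining $|L_gX|$ telescopes to $1/|\pi_1(X)^g|$, and these numbers sum to $1$ over the conjugacy classes. Part (2) follows from the case $g=1$ of the lemma, by induction on $m$ and Pascal's rule.
\end{proof}

\subsubsection{Minimal faces}

Next we attach to every map out of a torus a family of small sets of coordinates.

\begin{defn}
Let $f\colon\TT^S\to X$ be a map. We say that $f$ \textit{depends on} $j\in S$ if it is not null when viewed as a loop in $L^{S\ssm j}X$. A \textit{minimal face} of $f$ is a subset $U\subseteq S$ that is minimal among those for which $f|_U$ is not null. We write $H(f)$ for the set of minimal faces, which is empty exactly when $f$ is null.
\end{defn}

\begin{lem}\label{lem:face}
Let $X$ be $d$-finite and let $U$ be a minimal face of $f\colon\TT^S\to X$. Then $f|_U$ depends on every $j\in U$, and $1\le|U|\le d$.
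\end{lem}

\begin{proof}
A map out of a point is constant, so $U$ is not empty. Take any $j\in U$ and put $W=U\ssm j$. Since $f|_W$ is null, we may assume that it is constant, and we use this constant as the base point throughout. Then $f|_U$ represents an element $\alpha\in\pi_1(L^WX)$. We have $\alpha\ne1$ because $f|_U$ is not null. A based loop that is freely null is trivial in $\pi_1$, so $f|_U$ depends on $j$.

For $V\subseteq W$ and $r\ge1$, let $N_r(V)\le\pi_r(L^VX)$ be the subgroup of elements whose restriction to $\pi_r(L^{V\ssm i}X)$ is trivial for every $i\in V$. Each $f|_{U\ssm i}$ is null, so $\alpha\in N_1(W)$. By \eqref{eq:split}, the kernel of the $i$-th restriction map is $\pi_{r+1}(L^{V\ssm i}X)$. By the naturality of \eqref{eq:split}, the remaining conditions cut out the subgroup $N_{r+1}(V\ssm i)$ of this kernel. Removing the elements of $W$ one at a time, we get
\[
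    1\ne\alpha\in N_1(W)\cong N_{1+|W|}(\varnothing)=\pi_{|U|}(X).
\]
Hence $|U|\le d$.
\end{proof}

\subsubsection{Power maps}

Fix a $\pi$-finite $p$-space $X$ and a finite set $S$. The multiplicative monoid $\ZZ^S$ acts on the sets $[\TT^U,X]$, for $U\subseteq S$, through the maps $(z_j)\mapsto(z_j^{a_j})$. These actions commute with restriction. For $j\in U$, the $j$-th factor acts on $[\TT^U,X]=\pi_0L(L^{U\ssm j}X)$ by sending the conjugacy class of $g$ to that of $g^{a_j}$.

Choose a power $q>1$ of $p$ that annihilates the fundamental groups of all components of all the spaces $L^UX$. The actions then depend only on the $a_j$ modulo $q$. Let $\mu\le(\ZZ/q)^\times$ be the subgroup of order $p-1$, which maps isomorphically onto $\FF_p^\times$. We obtain actions of the \textit{group} $\mu^S$.

\begin{lem}\label{lem:power}
Let $U\subseteq S$ and $f\in[\TT^U,X]$.
\begin{enumerate}
    \item The set $H(f)$, and the orders of the homotopy groups of the component of $f$ in $L^UX$, are constant on the $\mu^S$-orbit of $f$.
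    \item If $f$ depends on $j$, then no non-trivial element of the $j$-th factor of $\mu^S$ fixes $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group fixes the null classes, so it permutes the non-null ones. As it commutes with restriction, it preserves $H(f)$. The claim about homotopy groups follows from Lemma~\ref{lem:loops}, since $g$ and $g^a$ generate the same subgroup for $a\in\mu$.

(2) Here $f$ is the conjugacy class of an element $g\ne1$ in a $p$-group of exponent dividing $q$. Suppose that $hgh^{-1}=g^a$ with $a\in\mu$. Conjugating $q$ times gives $g=g^{a^q}$. Hence $a\equiv a^q\equiv1\pmod p$, and so $a=1$.
\end{proof}

\subsubsection{Counting necklaces}

We can now carry out the count described in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Index the coordinates of $\TT^m$ by $S=\ZZ/m$. Let $w(H)\in\ZZ[1/p]$ be the total homotopy cardinality of the components $f$ of $L^mX$ with $H(f)=H$. By Lemma~\ref{lem:face},
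\[
    |L^mX|=\sum_Hw(H),
\]
where $H$ runs over the families of non-empty subsets of $\ZZ/m$ of size at most $d$. We divide these families into three types.

\smallskip\noindent
\textit{(i) The empty family.} It accounts for the components of the constant maps, one for each $x\in\pi_0(X)$. For $0<j<d$, the integer $\binom mj=\frac mj\binom{m-1}{j-1}$ is divisible by $\ell^k$. Also $p^{\ell^k}\equiv1\pmod{\ell^k}$, because $p\equiv1\pmod\ell$. So Corollary~\ref{cor:loops}(2) gives $|\pi_i(L^mX,x)|\equiv|\pi_i(X,x)|$ for all $i\ge1$. These numbers are units in $\ZZ[1/p]$, and therefore $w(\varnothing)\equiv|X|\pmod{\ell^k}$.

\smallskip\noindent
\textit{(ii) Families with $k$ pairwise disjoint members $U_1,\dots,U_k$.} Choose one coordinate in each $U_i$, and let $\mu^k$ act through these coordinates. By Lemma~\ref{lem:power}(1), it permutes the components with $H(f)=H$ and preserves their homotopy cardinalities. If $(a_1,\dots,a_k)$ fixes such an $f$, then $a_i$ fixes $f|_{U_i}$, so $a_i=1$ by Lemmas~\ref{lem:face} and~\ref{lem:power}(2). The action is thus free, and $w(H)$ is divisible by $(p-1)^k$, hence by $\ell^k$.

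\smallskip\noindent
\textit{(iii) All other families.} The rotations $H\mapsto H+t$, for $t\in\ZZ/m$, permute these families. They preserve $w$, since they are induced by automorphisms of $\TT^m$. Given $H$, let $V$ be the union of a maximal collection of pairwise disjoint members. Then $|V|<kd$, and every member of $H$ meets $V$. Fix $U\in H$. If $H+t=H$, then $U+t$ meets $V$, so $t=v-u$ for some $v\in V$ and $u\in U$. The stabilizer of $H$ therefore has fewer than $kd^2$ elements. The size of its orbit is then a power of $\ell$ greater than $m/(kd^2)\ge\ell^k$, so each orbit contributes a multiple of $\ell^k$.

\smallskip
Adding the three contributions gives $|L^mX|\equiv|X|\pmod{\ell^k}$.
\end{proof}

\subsubsection{Extrapolation and additivity}

The remaining deductions are formal. Put $\Lambda_X(n)=|L^nX|$, which lies in $\ZZ[1/p]\subseteq\ZZ_\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
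Choose $d$ such that $X$ is $d$-finite. Given $k$, choose $m$ as in Theorem~\ref{thm:C}. Applying that theorem to $L^nX$ gives
\[
    \Lambda_X(n+m)\equiv\Lambda_X(n)\pmod{\ell^k}\qquad\text{for all }n\ge0.
\]
Since $m$ is a power of $\ell$, the function $\Lambda_X$ is uniformly continuous for the $\ell$-adic metric on $\NN$. It therefore extends to a continuous function $\hat\Lambda_X\colon\ZZ_\ell\to\ZZ_\ell$. By Corollary~\ref{cor:loops}(1) we have $\lambda_X(n)=\Lambda_X(n+1)$. Hence $\hat\lambda_X(x):=\hat\Lambda_X(x+1)$ is a continuous extension of $\lambda_X$, unique because $\NN$ is dense in $\ZZ_\ell$, and
\[
    \hat\lambda_X(-1)=\Lambda_X(0)=|X|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $p$ is odd, we can choose a prime $\ell\mid p-1$. Consider the spaces $X$ for which every $\chi_n(X)$ is defined, and $n\mapsto\chi_n(X)$ has a continuous extension $\ZZ_\ell\to\QQ_\ell$ with a rational value at $-1$. Define $|X|$ to be this value. By Theorems~\ref{thm:Lurie} and~\ref{thm:B}, this class contains the $\pi$-finite $p$-spaces, and on them we recover the homotopy cardinality. For $X,Y,Z$ in the class, the Mayer-Vietoris sequence shows that $\chi_n(X\cup^h_ZY)$ is defined and equals $\chi_n(X)+\chi_n(Y)-\chi_n(Z)$. So the class contains all $p$-small spaces, and (1) and (2) hold.

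For (3), fix a $p$-small space $Y$. The $p$-small spaces $X$ for which $X\times Y$ is $p$-small and $|X\times Y|=|X|\cdot|Y|$ are closed under homotopy pushouts, because $-\times Y$ preserves homotopy pushouts. So we may assume that $X$ is a $\pi$-finite $p$-space, and then, by symmetry, that $Y$ is one too. In that case (3) is clear from the definition.

For uniqueness, (1) and (3) give $|\varnothing|=|\varnothing\times K(\FF_p,1)|=|\varnothing|/p$, so $|\varnothing|=0$. Now (1) and (2) determine the values on all $\pi$-finite $p$-spaces, and hence on all $p$-small spaces.
\end{proof}

\section{Mahler Coefficients}\label{sec:Mahler}

Let $X$ be a $d$-finite $p$-space, and write $\Delta F(x)=F(x+1)-F(x)$. The argument of \cite{Yan23} passes through the statement that the Mahler coefficients $\Delta^n\Lambda_X(0)$ and $\Delta^n\lambda_X(0)=\Delta^n\Lambda_X(1)$ are divisible by $\ell^{\lfloor n/d\rfloor}$. We show here that minimal faces recover this as well. The decomposition into new classes and the binomial expansion used below come from \cite{Yan23}.

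Call a class $f\in[\TT^S,X]$ \textit{new} if it depends on every coordinate. A class fails to depend on $j$ exactly when it is pulled back along the projection $\TT^S\to\TT^{S\ssm j}$. Power maps commute with projections, so $\mu^S$ preserves dependence on each coordinate.

\begin{lem}\label{lem:orbit}
The $\mu^S$-orbit of a new class $f\in[\TT^S,X]$ has size divisible by $(p-1)^{\lceil|S|/d\rceil}$.
\end{lem}

\begin{proof}
For $V\subseteq S$, let $O_V$ be the orbit of $f|_V$. If $V\ne S$, view $f$ as a map $\TT^{S\ssm V}\to L^VX$. This map is not null, as $f$ is new, so it has a minimal face $U$. Pick $j\in U$. By Lemma~\ref{lem:face} applied to $L^VX$, we have $|U|\le d$, and $f|_{V\cup U}$ depends on $j$. The restriction $O_{V\cup U}\to O_V$ is a map of transitive $\mu^S$-sets, so its fibers have equal size. The $j$-th factor of $\mu^S$ acts freely on each fiber by Lemma~\ref{lem:power}(2). Hence $(p-1)|O_V|$ divides $|O_{V\cup U}|$. Starting from $V=\varnothing$, it takes at least $\lceil|S|/d\rceil$ such steps to reach $S$.
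\end{proof}

\begin{thm}
For all $n,r\ge0$, the number $\Delta^n\Lambda_X(r)$ is divisible by $(p-1)^{\lceil n/d\rceil}$ in $\ZZ[1/p]$.
\end{thm}

\begin{proof}
Let $e_j\colon\TT^S\to\TT^S$ replace the $j$-th coordinate by $1$. A class $f$ fails to depend on $j$ exactly when $f\circ e_j=f$. Composing these identities shows that $f$ is the pullback of $f|_U$, where $U$ is the set of coordinates on which $f$ depends. The pullback map $[\TT^U,X]\to[\TT^S,X]$ is injective and commutes with $e_j$ for $j\in U$. It therefore identifies the new classes on $\TT^U$ with the classes on $\TT^S$ that depend on precisely the coordinates in $U$.

Let $\gamma\in[\TT^U,X]$ be new, with component $X_\gamma\subseteq L^UX$. The component of its pullback is that of the constant maps in $L^{S\ssm U}X_\gamma$. By Corollary~\ref{cor:loops}(2), it has homotopy cardinality $p^{P_\gamma(|S\ssm U|)}$, where
\[
    P_\gamma(x)=\sum_{i=1}^d\sum_{j=0}^{d-1}(-1)^i\binom xj\log_p|\pi_{i+j}(X_\gamma)|.
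\]
This is an integer-valued polynomial of degree less than $d$, and by Lemma~\ref{lem:power}(1) it depends only on the orbit of $\gamma$. Summing over all components, we obtain
\[
    \Lambda_X(x)=\sum_{s\ge0}\ \sum_{\gamma\in[\TT^s,X]\text{ new}}\binom xs\,p^{P_\gamma(x-s)}\qquad(x\in\NN).
\]

We may assume $n\ge1$. Put $c=\lceil n/d\rceil$ and work modulo $(p-1)^c$, where $p^t\equiv\sum_{i<c}\binom ti(p-1)^i$ for every $t\in\ZZ$. Substitute this expansion, and collect the classes $\gamma$ into orbits. By Lemma~\ref{lem:orbit}, the function $\Lambda_X$ is congruent to an integer linear combination of the polynomials
\[
    \binom xs\binom{P_\gamma(x-s)}{i}\qquad\text{with}\qquad\lceil s/d\rceil+i\le c-1.
\]
Each has degree at most $s+di\le d(c-1)<n$, and so is annihilated by $\Delta^n$.
\end{proof}

\end{document}
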